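\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vecf}{\mathbf{f}}
\newcommand{\vecu}{\mathbf{u}}
\newcommand{\vecv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avgL}{\textit{\L}}
\newcommand{\body}[2]{\langle\!\langle \vecf\rangle\!\rangle_{\avgL^{#1}(#2)}}

\title{On convex body domination for off-diagonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

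\begin{document}

\begin{abstract}
We give a short proof of the convex body domination theorem of Cruz-Uribe, Laukkarinen and Moen for fractional integrals and other operators of weak type $(r,s)$. When $r<s$ no stopping time is needed: the sparse family is given by an explicit formula and does not depend on the operator. This also answers their question about direct domination of the dyadic fractional integral. A one-page argument covers the remaining exponents.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of convex body domination for off-diagonal operators. We begin with some background. The model operator is the fractional integral
\[
 I_\alpha f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad 0<\alpha<n.
\]
For scalar functions, Cruz-Uribe and Moen \cite{CM} bounded $I_\alpha$ by sparse operators in two steps. One first majorizes it by sums over all the cubes of finitely many dyadic lattices, and then thins each sum to a sparse family.

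For a vector-valued function $\vecf$, averages of $|\vecf|$ forget the directions that matrix weights detect. Nazarov, Petermichl, Treil and Volberg \cite{NPTV} replaced these averages by convex bodies and obtained a domination theorem for Calder\'on--Zygmund operators. Hyt\"onen \cite{H} later put their method in an abstract form.

Cruz-Uribe, Laukkarinen and Moen \cite{CLM} extended the theory to off-diagonal operators, with applications to commutators and Sobolev inequalities. They observed that the first scalar step carries over to convex bodies, and left the second as an open problem. Their own proof starts from the stopping time of Lerner \cite{L}. They show that the scalar estimate survives an enlargement of the stopping cubes, apply it along the axes of a John ellipsoid, merge the resulting families, and iterate. For $I_\alpha$ they also need its endpoint weak type inequality.

Laukkarinen and Lorist \cite{LL} have since shown that scalar sparse bounds for bilinear forms imply convex body bounds, by combining a stopping time with a randomization. Yang, Yuan and Zhang \cite{YYZ} have obtained the sharp matrix-weighted bound for $I_\alpha$ by a different method.

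\subsection*{Main results}
We reprove the following two theorems. In their statements $\D^1,\dots,\D^{3^n}$ are fixed dyadic lattices; see Section~\ref{section:prelim} for the notation.

\begin{theorem}[{\cite[Theorem 1.1]{CLM}}]\label{thm:frac}
Let $0<\alpha<n$. There are constants $C$ and $0<\eta<1$ such that each $\vecf\in L^\infty_c(\R^n,\R^d)$ admits $\eta$-sparse families $\Ss_i\subset\D^i$ with
\begin{equation}\label{eq:frac}
 I_\alpha\vecf(x)\in C\sum_{i=1}^{3^n}\sum_{Q\in\Ss_i}|Q|^{\frac\alpha n}\body{1}{Q}\one_Q(x)
 \quad\text{for a.e. }x.
\end{equation}
\end{theorem}

The general theorem involves Lerner's maximal operator
\[
 M_Tg(x)=\sup_{Q\ni x}\,\esssup_{y\in Q}|T(\one_{\R^n\setminus 3Q}\,g)(y)|.
\]

\begin{theorem}[{\cite[Theorem 3.5]{CLM}}]\label{thm:general}
Let $1\le r,s<\infty$ and $\gamma=\frac1r-\frac1s$. Let $T$ be linear, with $T$ and $M_T$ bounded from $L^r$ to $L^{s,\infty}$. There are constants $C$ and $0<\eta<1$ such that each $\vecf\in L^\infty_c(\R^n,\R^d)$ admits $\eta$-sparse families $\Ss_i\subset\D^i$ with
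\begin{equation}\label{eq:general}
 T\vecf(x)\in C\sum_{i=1}^{3^n}\sum_{Q\in\Ss_i}|Q|^{\gamma}\body{r}{Q}\one_Q(x)
 \quad\text{for a.e. }x.
\end{equation}
\end{theorem}

The constants do not depend on $\vecf$. As in the proof given in \cite{CLM}, they may depend on $d$.

Our main observation is that for $\gamma>0$ the sparse family can simply be written down. Given a dyadic lattice $\D$, put
\[
 a_Q(\vecv)=|Q|^{\gamma/2}\|\vecf\cdot\vecv\|_{\avgL^r(Q)},\qquad Q\in\D,\ \vecv\in\R^d.
\]
Call $Q$ a \emph{record cube} if it beats all of its ancestors in some direction: there is $\vecv\in\R^d$ such that
\[
 a_Q(\vecv)>a_R(\vecv)\quad\text{for all }R\in\D\text{ with }R\supsetneq Q.
\]

\begin{theorem}\label{thm:records}
Let $1\le r<\infty$, $0<\gamma<\frac1r$ and $\vecf\in L^\infty_c(\R^n,\R^d)$. The family $\Ss$ of record cubes in $\D$ is $\eta$-sparse with $\eta=c(n,\gamma)/\log(2d)$, and for all $x\in\R^n$ and $\vecv\in\R^d$,
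\begin{equation}\label{eq:records}
 \sum_{Q\in\D}|Q|^\gamma\|\vecf\cdot\vecv\|_{\avgL^r(Q)}\one_Q(x)
 \le\frac{1}{1-2^{-n\gamma/2}}\sum_{Q\in\Ss}|Q|^\gamma\|\vecf\cdot\vecv\|_{\avgL^r(Q)}\one_Q(x).
\end{equation}
\end{theorem}

The two sides of \eqref{eq:records} are the support functions of the corresponding sums of convex bodies, so this solves the problem left open in \cite{CLM}. Half of the power $|Q|^\gamma$ makes the records sparse, by Chebyshev's inequality. The other half sums the remaining cubes as a geometric series.

Theorem~\ref{thm:frac} follows in a few lines, with no stopping time, iteration, maximal operator or weak type inequality. A telescoping sum then gives Theorem~\ref{thm:general} in the whole off-diagonal range $r<s$. In both cases the families do not depend on the operator and $C$ does not depend on $d$.

For $s\le r$ we do use a stopping time, and its outline is that of \cite{L,NPTV}. We shorten it by forming one exceptional set for all directions and covering it by an open set. This removes the enlargement property, the merging of families and the Calder\'on--Zygmund decomposition. The argument is valid for all $r$ and $s$, so it is also a complete proof of Theorem~\ref{thm:general} by itself.

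\begin{remark}
Several ingredients are borrowed. The use of Auerbach's lemma in place of the John ellipsoid appears in \cite{LL}. For $d=r=1$, record cubes are the cubes that realize a dyadic fractional maximal function, as in Weigt \cite{We}. Giving up part of a fractional power to sum a geometric series is an old device; see Welland \cite{Wel}. Whitney-type coverings are used for sparse bounds in \cite{CCDO}. The constructions closest to Theorem~\ref{thm:records} that we know are the recursive stopping times for convex bodies in \cite[Section~8]{H} and in Kakaroumpas and Nieraeth \cite{KN}. Our contribution is that the records of all directions together are already sparse, and that for $r<s$ no other cubes are needed.
\end{remark}

\subsection*{Organization}
Section~\ref{section:prelim} fixes notation and proves two standard lemmas. In Section~\ref{section:domination} we prove Theorems~\ref{thm:records}, \ref{thm:frac} and~\ref{thm:general}, in that order. The only outside result used in these proofs, apart from textbook facts, is the three lattice theorem.

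\section{Preliminaries}\label{section:prelim}

Cubes are half-open with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $3Q$ for its concentric triple, and $\|g\|_{\avgL^r(Q)}=|Q|^{-1/r}\|g\|_{L^r(Q)}$. Linear operators act on vector-valued functions componentwise, so that $(T\vecf)\cdot\vecv=T(\vecf\cdot\vecv)$.

\subsection*{Dyadic cubes and sparse sets}
Bisecting the sides of $Q$ repeatedly $k$ times gives a family $\D_k(Q)$ of $2^{nk}$ cubes. The cubes of $\D_1(Q)$ are the children of $Q$, and $\D(Q)=\bigcup_{k\ge0}\D_k(Q)$. Following \cite{LN}, a dyadic lattice is a family of cubes that is closed under taking children, in which any two cubes have a common ancestor, and such that each compact set lies in one of its cubes. Each generation of a lattice tiles $\R^n$.

A family $\Ss$ is $\eta$-sparse if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\Ss$, with $|E_Q|\ge\eta|Q|$.

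\begin{theorem}[{\cite[Theorem 3.1]{LN}}]\label{thm:three}
If $\D$ is a dyadic lattice, then $\{3Q:Q\in\D\}$ is the union of $3^n$ dyadic lattices $\D^1,\dots,\D^{3^n}$.
\end{theorem}

We fix one lattice $\D$. The lattices in Theorems~\ref{thm:frac} and~\ref{thm:general} are these $\D^i$.

\subsection*{Convex bodies}
For $1\le r<\infty$, the convex body average of $\vecf$ is
\[
 \body{r}{Q}=\Big\{\frac1{|Q|}\int_Q k\vecf\,dx:\ \|k\|_{\avgL^{r'}(Q)}\le1\Big\}.
\]
A Minkowski sum $\sum_jK_j$ consists of all convergent sums $\sum_j\vecu_j$ with $\vecu_j\in K_j$. The first lemma turns inclusions into scalar inequalities.

\begin{lemma}\label{lem:support}
Let $Q_j$ be cubes and $c_j\ge0$, with $\sum_jc_j\|\vecf\|_{\avgL^r(Q_j)}<\infty$. If $\vecu\in\R^d$ satisfies
\[
 |\vecu\cdot\vecv|\le\sum_jc_j\|\vecf\cdot\vecv\|_{\avgL^r(Q_j)}\quad\text{for all }\vecv\in\mathbb Q^d,
\]
then $\vecu\in\sum_jc_j\body{r}{Q_j}$.
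\end{lemma}

\begin{proof}
Each body is convex, and it is compact because the unit ball of $L^{r'}$ is weak-$*$ compact. By duality its support function is $\vecv\mapsto\|\vecf\cdot\vecv\|_{\avgL^r(Q_j)}$. The sum is convex, and it is compact as a continuous image of the product of the bodies. Its support function is the right-hand side above. The inequality extends to all $\vecv\in\R^d$ by continuity, and a closed convex set is the intersection of the half-spaces containing it.
\end{proof}

The second is Auerbach's lemma.

\begin{lemma}\label{lem:auerbach}
A normed space $V$ of finite dimension $m$ has a basis of unit vectors $g_1,\dots,g_m$ such that every $g=\sum_jc_jg_j$ satisfies $\max_j|c_j|\le\|g\|$.
\end{lemma}

\begin{proof}
Identify $V$ with $\R^m$ and choose unit vectors that maximize $|\det(g_1,\dots,g_m)|$. They form a basis. Replacing $g_j$ by a unit vector $g$ multiplies the determinant by $c_j$, so $|c_j|\le1$.
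\end{proof}

\section{Off-diagonal convex body domination}\label{section:domination}

\subsection*{The record cubes}

\begin{proof}[Proof of Theorem~\ref{thm:records}]
We first prove \eqref{eq:records}. Fix $\vecv$, and let $P\in\D$ have $a_P(\vecv)>0$. Since $a_Q(\vecv)\le|Q|^{\gamma/2-1/r}\|\vecf\cdot\vecv\|_{L^r}\to0$ as $|Q|\to\infty$, there is a largest cube maximizing $a_Q(\vecv)$ among the cubes $Q\supseteq P$. This cube is a record, and $a_P(\vecv)\le a_Q(\vecv)$. Hence
\[
 \sum_{P\ni x}|P|^{\gamma/2}a_P(\vecv)
 \le\sum_{\substack{Q\in\Ss\\ Q\ni x}}a_Q(\vecv)\sum_{P:\,x\in P\subseteq Q}|P|^{\gamma/2}
 =\frac1{1-2^{-n\gamma/2}}\sum_{\substack{Q\in\Ss\\ Q\ni x}}|Q|^{\gamma/2}a_Q(\vecv),
\]
which is \eqref{eq:records}.

To prove sparseness, fix $R\in\D$. Apply Lemma~\ref{lem:auerbach} to $\{\vecf\cdot\vecv:\vecv\in\R^d\}\subset\avgL^r(R)$ and set $G=\sum_j|g_j|$. Then $G$ is bounded, $\|G\|_{\avgL^r(R)}\le d$, and for every $\vecv$,
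\[
 |\vecf\cdot\vecv|\le\|\vecf\cdot\vecv\|_{\avgL^r(R)}\,G\quad\text{a.e. on }R.
\]
If $k\ge1$ and $P\in\D_k(R)$ is a record in the direction $\vecv$, then
\[
 a_R(\vecv)<a_P(\vecv)\le2^{-nk\gamma/2}\,\|G\|_{\avgL^r(P)}\,a_R(\vecv).
\]
Thus $\|G\|_{\avgL^r(P)}>2^{nk\gamma/2}$, a condition that no longer involves $\vecv$. By Chebyshev's inequality,
\begin{equation}\label{eq:generation}
 \sum_{P\in\Ss\cap\D_k(R)}|P|\le\min\{1,d\,2^{-nk\gamma/2}\}^r\,|R|.
\end{equation}
This also holds for $k=0$. Summing in $k$ gives
\begin{equation}\label{eq:carleson}
 \sum_{P\in\Ss,\ P\subseteq R}|P|\le\Lambda|R|,\qquad
 \Lambda=\sum_{k\ge0}\min\{1,d\,2^{-nk\gamma/2}\}\le C(n,\gamma)\log(2d).
\end{equation}

This Carleson condition makes $\Ss$ a $\Lambda^{-1}$-sparse family \cite[Lemma~6.3]{LN}, and here the proof is immediate. Since $G$ is bounded, each $R$ contains only finitely many records, so we can choose sets $E_Q\subset Q$ of measure $|Q|/\Lambda$ from the bottom up. By \eqref{eq:carleson}, the sets already chosen for the records $P\subsetneq Q$ occupy at most $(1-\Lambda^{-1})|Q|$, which leaves room for $E_Q$.
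\end{proof}

\begin{remark}\label{rem:eta}
Any $\eta<1$ can be prescribed at the expense of the constant in \eqref{eq:records}. Define records using only every $N$th generation of $\D$. The first part of the proof loses a factor $2^{nN/r}$. By \eqref{eq:generation}, the records strictly inside a record $Q$ have total measure at most $\sum_{k\ge1}d\,2^{-nNk\gamma/2}|Q|$, and this is below $(1-\eta)|Q|$ for large $N$. Take $E_Q$ to be the rest of $Q$.
\end{remark}

\subsection*{Sparse bounds for fractional operators}
Theorem~\ref{thm:records} reduces convex body domination to a scalar bound by a sum over all dyadic cubes.

\begin{prop}\label{prop:transfer}
Let $1\le r<\infty$ and $0<\gamma<\frac1r$. Suppose $T$ is linear and, for each scalar $g\in L^\infty_c$,
\begin{equation}\label{eq:dyadic}
 |Tg(x)|\le B\sum_{Q\in\D,\ Q\ni x}|3Q|^\gamma\|g\|_{\avgL^r(3Q)}\quad\text{for a.e. }x.
\end{equation}
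Then \eqref{eq:general} holds with $C=B/(1-2^{-n\gamma/2})$, where $\Ss_i$ is the family of record cubes of $\vecf$ in $\D^i$.
\end{prop}

\begin{proof}
Apply \eqref{eq:dyadic} to $g=\vecf\cdot\vecv$, sort the cubes $3Q$ into the lattices $\D^i$, and use \eqref{eq:records} in each lattice. Outside one null set, for all $\vecv\in\mathbb Q^d$,
\[
 |T\vecf(x)\cdot\vecv|\le C\sum_{i=1}^{3^n}\sum_{Q\in\Ss_i}|Q|^\gamma\|\vecf\cdot\vecv\|_{\avgL^r(Q)}\one_Q(x).
\]
Lemma~\ref{lem:support} now gives \eqref{eq:general}. Its summability hypothesis holds because $|Q|^\gamma\|\vecf\|_{\avgL^r(Q)}$ is at most $\min\{|Q|^\gamma\|\vecf\|_{L^\infty},|Q|^{\gamma-1/r}\|\vecf\|_{L^r}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
As $Q$ runs over the cubes of $\D$ containing $x$, the annuli $\{y:\ell(Q)/2<|x-y|\le\ell(Q)\}\subset3Q$ partition $\R^n\setminus\{x\}$. On each of them $|x-y|^{\alpha-n}\le6^{n-\alpha}|3Q|^{\alpha/n-1}$. So $I_\alpha$ satisfies \eqref{eq:dyadic} with $r=1$, $\gamma=\alpha/n$ and $B=6^{n-\alpha}$, and Proposition~\ref{prop:transfer} applies.
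\end{proof}

\begin{remark}
Let $1\le r<n/\alpha$ and $Tg(x)=\int K(x,y)g(y)\,dy$, where
\[
 \|K(x,\cdot)\|_{L^{r'}(\{y:\,t<|x-y|\le2t\})}\lesssim t^{\alpha-n/r}
\]
uniformly in $x$ and $t>0$. H\"older's inequality on the same annuli gives \eqref{eq:dyadic} with $\gamma=\alpha/n$. This recovers \cite[Corollaries 3.6 and 3.8]{CLM} and shows that the H\"ormander condition assumed in the second of them is not needed.
\end{remark}

\subsection*{Estimates from weak type bounds}
Let $T$ be as in Theorem~\ref{thm:general}, and fix $A>0$ such that
\begin{equation}\label{eq:weak}
 \big|\{\max(|Tg|,M_Tg)>t\}\big|\le\big(A\|g\|_{L^r}/t\big)^s,\qquad g\in L^r,\ t>0.
\end{equation}
In the off-diagonal range the hypotheses already force \eqref{eq:dyadic}.

\begin{proof}[Proof of Theorem~\ref{thm:general} for $r<s$]
Let $g\in L^\infty_c$. If $P$ is a child of $Q$, then $M_T(\one_{3Q}g)\ge\|T(\one_{3Q\setminus3P}g)\|_{L^\infty(P)}$ at every point of $P$. By \eqref{eq:weak},
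\begin{equation}\label{eq:onestep}
 \|T(\one_{3Q\setminus3P}g)\|_{L^\infty(P)}\le A|P|^{-1/s}\|g\|_{L^r(3Q)}
 =6^{n/s}A\,|3Q|^\gamma\|g\|_{\avgL^r(3Q)}.
\end{equation}
Number the generations of $\D$ by $k\in\mathbb Z$, from large cubes to small, and set $u_k=\sum_Q\one_QT(\one_{3Q}g)$, summed over generation $k$. For a.e.\ $x$ we have $u_k(x)=Tg(x)$ once $k$ is negative enough. By \eqref{eq:weak} and the bounded overlap of the cubes $3Q$ of generation $k$,
\[
 |\{|u_k|>t\}|\le(A/t)^s\sum_Q\|g\|_{L^r(3Q)}^s
 \le3^n(A/t)^s\|g\|_{L^r}^r\,\sup_Q\|g\|_{L^r(3Q)}^{s-r}.
\]
This tends to $0$ as $k\to\infty$, so $u_k\to0$ a.e.\ along a subsequence. Hence $|Tg|\le\sum_k|u_k-u_{k+1}|$ a.e., and \eqref{eq:onestep} gives \eqref{eq:dyadic} with $B=6^{n/s}A$. Apply Proposition~\ref{prop:transfer}.
\end{proof}

The next argument works for all exponents and is independent of the preceding ones.

\begin{proof}[Proof of Theorem~\ref{thm:general} for arbitrary $r$ and $s$]
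Put $\lambda=(2^{n+2}d)^{1/s}A$ and
\[
 h_Q(\vecv)=|Q|^{-1/s}\|\vecf\cdot\vecv\|_{L^r(3Q)}=3^{n/s}|3Q|^\gamma\|\vecf\cdot\vecv\|_{\avgL^r(3Q)}.
\]
Fix $Q\in\D$. Let $g_1,\dots,g_m$, $m\le d$, be the basis that Lemma~\ref{lem:auerbach} gives for the space $\{\one_{3Q}\vecf\cdot\vecv:\vecv\in\R^d\}\subset L^r$. By \eqref{eq:weak}, the set
\[
 \bigcup_j\big\{\max(|Tg_j|,M_Tg_j)>\lambda|Q|^{-1/s}\big\}
\]
has measure at most $2^{-n-2}|Q|$. It therefore lies in an open set $U$ with $|U|\le2^{-n-1}|Q|$.

Let $\G(Q)$ consist of the maximal cubes $P\in\D(Q)$ that have a child contained in $U$, and let $E_Q=Q\setminus\bigcup_{P\in\G(Q)}P$. These cubes are disjoint, and their total measure is at most $2^n|U|\le|Q|/2$. Since $U$ is open they cover $U\cap Q$, so $|Tg_j|\le\lambda|Q|^{-1/s}$ on $E_Q$. No $P\in\G(Q)$ is contained in $U$, since otherwise its parent would contradict maximality. Evaluating $M_Tg_j$ at a point of $P\setminus U$ gives $|T(\one_{\R^n\setminus3P}g_j)|\le\lambda|Q|^{-1/s}$ a.e.\ on $P$. Now expand $\one_{3Q}\vecf\cdot\vecv$ in the basis $g_j$. For every $\vecv$ we get
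\begin{equation}\label{eq:jump}
\begin{aligned}
 |T(\one_{3Q}\vecf\cdot\vecv)|&\le d\lambda\,h_Q(\vecv)&&\text{a.e. on }E_Q,\\
 |T(\one_{3Q\setminus3P}\vecf\cdot\vecv)|&\le d\lambda\,h_Q(\vecv)&&\text{a.e. on each }P\in\G(Q).
\end{aligned}
\end{equation}

Take a cube of $\D$ containing $\supp\vecf$, together with its siblings and the siblings of all its ancestors. These initial cubes partition $\R^n$, and the triple of each contains $\supp\vecf$. Let $\Ss$ be the smallest family that contains them and contains $\G(Q)$ whenever it contains $Q$. The sets $E_Q$, $Q\in\Ss$, are disjoint and satisfy $|E_Q|\ge|Q|/2$. They cover almost all of $\R^n$, because the cubes selected at step $N$ fill at most a fraction $2^{-N}$ of each initial cube.

Thus for a.e.\ $x$ there is a finite chain $Q_0\supsetneq\dots\supsetneq Q_N$ with $Q_0$ initial, $Q_{k+1}\in\G(Q_k)$ and $x\in E_{Q_N}$. Along it,
\[
 T\vecf(x)=\sum_{k<N}T(\one_{3Q_k\setminus3Q_{k+1}}\vecf)(x)+T(\one_{3Q_N}\vecf)(x).
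\]
By \eqref{eq:jump} for $\vecv\in\mathbb Q^d$ and Lemma~\ref{lem:support}, for a.e.\ $x$,
\[
 T\vecf(x)\in3^{n/s}d\lambda\sum_{k=0}^N|3Q_k|^\gamma\body{r}{3Q_k}.
\]
The families $\Ss_i=\{3Q:Q\in\Ss\}\cap\D^i$ are $\frac1{2\cdot3^n}$-sparse, with the same sets $E_Q$. The last sum is part of the sum in \eqref{eq:general}, and all the other terms there contain $0$. This proves \eqref{eq:general}.
\end{proof}

\begin{remark}
Our proof of Theorem~\ref{thm:frac} gives $C/\eta\lesssim\log(2d)$, with an implicit constant depending on $n$ and $\alpha$. This growth is optimal. Let $Q_0=[0,1)^n$, $d=2^{nN}$ and $\vecf=(\one_P)_{P\in\D_N(Q_0)}$, and let $x_P$ be the center of $P$. Multiply the $P$th coordinate of \eqref{eq:frac} by $|x-x_P|^{-\alpha}$, integrate over $Q_0$, and sum over $P$. We have $I_\alpha\one_P(x)\gtrsim|P|\,|x-x_P|^{\alpha-n}$ off $P$, and $\int_E|x-x_P|^{-\alpha}\,dx\lesssim|E|^{1-\alpha/n}$ for every measurable $E$. Therefore
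\[
 N\lesssim C\sum_{i=1}^{3^n}\sum_{Q\in\Ss_i}|Q|^{\frac\alpha n-1}|Q\cap Q_0|^{2-\frac\alpha n}\lesssim\frac C\eta.
\]
For the last inequality, the cubes with $|Q|\le1$ that meet $Q_0$ lie in $3Q_0$ and contribute at most $\sum|Q|\lesssim\eta^{-1}$. The larger cubes contribute a convergent geometric series.
\end{remark}

\end{document}
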